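\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak type $(1,1)$ bounds]{A short proof of the exponential growth of the weak type $(1,1)$ bounds for finite radial measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. M. Aldaz proved that, for finite measures on $\mathbb R^d$ with a bounded, radially decreasing density, the weak type $(1,1)$ constant of the centered maximal operator is at least a constant times $(2/\sqrt3)^{d/6}$. We give a proof that needs only polar coordinates and the completion of a square. It yields the larger bound $(2/\sqrt3)^{d}$ in every dimension, and the base $2/\sqrt3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ denote the centered Hardy--Littlewood maximal operator for euclidean balls and Lebesgue measure on $\mathbb R^d$. Its $L^p$ norms, $p>1$, are bounded independently of $d$ by a theorem of E. M. Stein \cite{St}. Its weak type $(1,1)$ constant is $O(d)$ by the work of Stein and J. O. Str\"omberg \cite{StSt}, an estimate recently lowered to $O(\sqrt d\log d)$ by D. Spector and C. B. Stockdale \cite{SpSt}.

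Finite measures, such as the gaussian, behave very differently. J. M. Aldaz \cite[Theorem 2.3]{A} showed that if $\mu$ is finite and has a bounded, radially nonincreasing density, then the weak type $(1,1)$ constant $c_d$ of the maximal operator associated to $\mu$ satisfies
\begin{equation}\label{aldaz}
c_d\ge\left(1+\frac{2\sqrt2}{\sqrt{3\pi d}}\sqrt{1+\frac1d}\right)^{-1}\left(\frac2{\sqrt3}\right)^{d/6}.
\end{equation}
Exponential growth was extended to small $p>1$ by A. Criado \cite{C} and by Aldaz and J. P\'erez L\'azaro \cite{AP1}. The latter paper also raises the base in (\ref{aldaz}) from $(2/\sqrt3)^{1/6}\approx1.024$ to $2/55^{1/6}\approx1.026$. Larger ranges of $p$ for particular measures were obtained by Criado and P. Sj\"ogren \cite{CS}. The proofs in \cite{A}, \cite{C} and \cite{AP1} share one scheme. A critical radius is selected by a continuity argument, and an off-center ball is cut into two or three pieces. The outer pieces are then controlled through areas of spherical caps, which require estimates for the Gamma function.

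The proof given here dispenses with all of these steps, and shows that
$$
c_d\ge(2/\sqrt3)^d,\qquad 2/\sqrt3\approx1.155 .
$$
We bound the measure of the ball of radius $r$ about the origin by the least possible multiple of $r^{d/3}$. In polar coordinates this reduces the problem to the volume of a single set, $\{|x|^4\le2x_1\}$, which fits inside a ball of radius $\sqrt3/2$.

Several ingredients come from earlier work. Testing the operator near the origin (Proposition \ref{test}, reproved below) is due to Aldaz \cite[Proposition 2.1]{A}, and we follow the version of Criado \cite[Proposition 1.2]{C}. The same ball of radius $\sqrt3/2$ is used in \cite{A} to enclose the intersection of two unit balls. Our comparison function $r^{d/3}$ corresponds to the weight $|x|^{-2d/3}$. Such power weights are studied in \cite{AP1} and \cite{AP2}, and as we recall it, \cite{AP2} uses polar coordinates to compute their mass on a ball passing through the origin. Normalizing a growth function by its extremal ratio to a power is a standard device. What appears to be new is the use of this comparison for an arbitrary radial measure, the volume estimate (\ref{square}), and the resulting bound.

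\section{Notation and results}

We write $B(x,r)$ for the closed euclidean ball, $B^d=B(0,1)$, $e_1=(1,0,\dots,0)$ and $t^+=\max\{t,0\}$. Lebesgue measure is $\lambda^d$, and $\tilde\sigma$ is the uniform probability on the unit sphere $\mathbb S^{d-1}$ (on $\{-1,1\}$ if $d=1$). For a locally finite Borel measure $\mu$ on $\mathbb R^d$, put
$$
M_\mu g(x):=\sup_{\{r>0:\ \mu(B(x,r))>0\}}\frac1{\mu(B(x,r))}\int_{B(x,r)}|g|\,d\mu ,
$$
and let $c_d=c_d(\mu)$ be the least constant such that
\begin{equation}\label{weak}
\alpha\,\mu(\{M_\mu g\ge\alpha\})\le c_d\,\|g\|_{L^1(\mu)}\qquad\text{for all }\alpha>0,\ g\in L^1(\mu).
\end{equation}
Finally, set $V(r):=\mu(B(0,r))$.

\begin{proposition}\label{test}
If $\mu$ is invariant under orthogonal maps and $V(r)>0$ for all $r>0$, then
$$
V(R)\le c_d\,\mu(B(Re_1,R))\qquad\text{for every }R>0 .
$$
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ and $g=\chi_{B(0,\varepsilon)}$. If $x=t\theta$, with $0\le t\le R$ and $\theta\in\mathbb S^{d-1}$, then
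$$
B(0,\varepsilon)\subset B(x,t+\varepsilon)\subset B(R\theta,R+\varepsilon).
$$
Hence $M_\mu g\ge V(\varepsilon)/\mu(B(Re_1,R+\varepsilon))$ on $B(0,R)$. Since $\|g\|_{L^1(\mu)}=V(\varepsilon)$, inequality (\ref{weak}) gives $V(R)\le c_d\,\mu(B(Re_1,R+\varepsilon))$. Let $\varepsilon\downarrow0$.
\end{proof}

Suppose now that $d\mu(x)=f(|x|)\,dx$. A set of the form $E=\{t\theta:\theta\in\mathbb S^{d-1},\ 0\le t\le\rho(\theta)\}$ is said to have radial function $\rho$. For such a set, integration in polar coordinates gives
\begin{equation}\label{polar}
\mu(E)=\int_{\mathbb S^{d-1}}V(\rho(\theta))\,d\tilde\sigma(\theta),
\qquad
\frac{\lambda^d(E)}{\lambda^d(B^d)}=\int_{\mathbb S^{d-1}}\rho(\theta)^d\,d\tilde\sigma(\theta).
\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$, let $f:[0,\infty)\to[0,\infty)$ be nonincreasing, and suppose that $d\mu(x)=f(|x|)\,dx$ satisfies $0<\mu(\mathbb R^d)<\infty$. Then
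$$
c_d\ge\left(\frac2{\sqrt3}\right)^{d}.
$$
In particular, {\rm(\ref{aldaz})} holds.
\end{theorem}

\begin{proof}
Since $f$ is positive near $0$, we have $V(r)>0$ for all $r>0$. Also $V(r)\le\min\{f(0)\lambda^d(B^d)r^d,\ \mu(\mathbb R^d)\}$. Thus
$$
S:=\sup_{r>0}\frac{V(r)}{r^{d/3}}
$$
is positive and finite.

The ball $B(Re_1,R)=\{|x|^2\le2Rx_1\}$ has radial function $2R\theta_1^+$, and the set $K:=\{|x|^4\le2x_1\}$ has radial function $(2\theta_1^+)^{1/3}$. So by (\ref{polar}),
\begin{equation}\label{compare}
\begin{split}
\mu(B(Re_1,R))&=\int_{\mathbb S^{d-1}}V(2R\theta_1^+)\,d\tilde\sigma\\
&\le SR^{d/3}\int_{\mathbb S^{d-1}}(2\theta_1^+)^{d/3}\,d\tilde\sigma
=SR^{d/3}\,\frac{\lambda^d(K)}{\lambda^d(B^d)} .
\end{split}
\end{equation}
Every $x\in K$ satisfies
\begin{equation}\label{square}
\Big|x-\frac{e_1}2\Big|^2=|x|^2-x_1+\frac14\le|x|^2-\frac{|x|^4}2+\frac14=\frac34-\frac{(|x|^2-1)^2}2\le\frac34,
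\end{equation}
so $\lambda^d(K)\le(\sqrt3/2)^d\lambda^d(B^d)$. Proposition \ref{test} and (\ref{compare}) now give
$$
\frac{V(R)}{R^{d/3}}\le c_d\,S\left(\frac{\sqrt3}2\right)^d\qquad\text{for every }R>0 .
$$
Take the supremum over $R$ and cancel $S$.
\end{proof}

\begin{remark}
The hypotheses on $f$ were needed only to know that $V(r)>0$ for $r>0$ and that $S<\infty$. The same bound therefore holds for every bounded, integrable radial density, monotone or not, provided the origin lies in the support of $\mu$. It also holds for some infinite measures with unbounded density, such as $|x|^{-2d/3}\,dx$.
\end{remark}

\begin{remark}
The base $2/\sqrt3$ in Theorem \ref{main} cannot be increased. Let $d\ge2$ and let $\nu$ be the restriction of $\lambda^d$ to $B^d$. For this particular measure the lower bound $(2/\sqrt3)^d$ was already known \cite[Remark 2.7]{A}. We show that
\begin{equation}\label{upper}
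c_d(\nu)\le2Cd^2\,(2/\sqrt3)^d,
\end{equation}
where $C\ge1$ is the absolute constant in the Stein--Str\"omberg inequality $\alpha\lambda^d(\{Mh\ge\alpha\})\le Cd\,\|h\|_{L^1(\lambda^d)}$ of \cite{StSt}.

Put $L=B^d\cap B(e_1,1)$ and $\kappa=\lambda^d(L)/\lambda^d(B^d)$. The lens $L$ contains the double cone with vertices $0$ and $e_1$ over the disc $B^d\cap\{x_1=1/2\}$. This cone has volume $d^{-1}(\sqrt3/2)^{d-1}\lambda^{d-1}(B^{d-1})$, while $\lambda^d(B^d)\le2\lambda^{d-1}(B^{d-1})$. Hence $\kappa\ge(2d)^{-1}(\sqrt3/2)^d$.

By convexity, $L\subset B(te_1,1)$ for $0\le t\le1$. So if $x\in B^d$, then $\nu(B(x,r))\ge\kappa\lambda^d(B^d)$ for all $r\ge1$. For $r<1$, the homothety with center $x$ and ratio $r$ maps $B^d\cap B(x,1)$ into $B^d\cap B(x,r)$, whence $\nu(B(x,r))\ge\kappa\lambda^d(B(x,r))$. It follows that on $B^d$,
$$
\kappa\,M_\nu g\le\max\left\{M(g\chi_{B^d}),\ \frac{\|g\|_{L^1(\nu)}}{\lambda^d(B^d)}\right\}.
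$$
If $\kappa\alpha\le\|g\|_{L^1(\nu)}/\lambda^d(B^d)$, then $\alpha\,\nu(\mathbb R^d)\le\kappa^{-1}\|g\|_{L^1(\nu)}$. Otherwise,
$$
\alpha\,\nu(\{M_\nu g\ge\alpha\})\le\alpha\,\lambda^d(\{M(g\chi_{B^d})\ge\kappa\alpha\})\le Cd\,\kappa^{-1}\|g\|_{L^1(\nu)}.
$$
Thus $c_d(\nu)\le Cd/\kappa$, which proves (\ref{upper}). Consequently, the infimum of $c_d(\mu)^{1/d}$ over the measures in Theorem \ref{main} tends to $2/\sqrt3$ as $d\to\infty$.
\end{remark}

\begin{thebibliography}{SpSt}

\bibitem[A]{A} J. M. Aldaz, \emph{Dimension dependency of the weak type $(1,1)$ bounds for maximal functions associated to finite radial measures}, Bull. London Math. Soc. 39 (2007), 203--208. arXiv:math/0504240.

\bibitem[AP1]{AP1} J. M. Aldaz and J. P\'erez L\'azaro, \emph{Behavior of weak type bounds for high dimensional maximal operators defined by certain radial measures}, arXiv:0908.0643.

\bibitem[AP2]{AP2} J. M. Aldaz and J. P\'erez L\'azaro, \emph{On high dimensional maximal operators}, arXiv:1302.2252.

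\bibitem[C]{C} A. Criado, \emph{On the lack of dimension free estimates in $L^p$ for maximal functions associated to radial measures}, arXiv:0907.4326.

\bibitem[CS]{CS} A. Criado and P. Sj\"ogren, \emph{Bounds for maximal functions associated to rotational invariant measures in high dimensions}, arXiv:1111.4358.

\bibitem[SpSt]{SpSt} D. Spector and C. B. Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.

\bibitem[St]{St} E. M. Stein, \emph{The development of square functions in the work of A. Zygmund}, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 359--376.

\bibitem[StSt]{StSt} E. M. Stein and J. O. Str\"omberg, \emph{Behavior of maximal functions in $\mathbb R^n$ for large $n$}, Ark. Mat. 21 (1983), 259--269.

\end{thebibliography}

\end{document}
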